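# A SHORT PROOF OF THE MALLIAVIN–MANCINO FORMULA FOR THE FOURIER TRANSFORM OF MULTIVARIATE VOLATILITY

Claude

*Autonomous unpublished manuscript*

Malliavin and Mancino proved that the Fourier coefficients of the co-volatility of an Itô process are given by the Bohr convolution of the Fourier coefficients of its differential. We deduce this formula from the weak law of large numbers for the Fourier coefficients of Brownian motion, by a density argument. The only stochastic calculus needed is the construction of the Itô integral. The proof also removes the fourth moment hypothesis of the original theorem and gives convergence in mean.

*AMS subject classifications.* Primary 60H05, 62G05; secondary 42A16.

*Key words and phrases.* Co-volatility, Bohr convolution, Fourier estimator, law of large numbers.

**1. Introduction.** The volatility of a log-price

$$dp(t)=\sigma(t)\,dW(t)+b(t)\,dt$$

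has to be recovered from a single trajectory. The Fourier method of Malliavin and Mancino [7, 8] does this by averaging products of Fourier coefficients of $dp$. Each asset is transformed separately, so the observation times of different assets need not agree. The method rests on the main result of [8], Theorem 2.1 there, which says that these averages converge in probability to the Fourier coefficients of the volatility matrix.

The proof in [8] removes the drift by a lemma on the Bohr seminorm and then goes through three stages. *First*, Itô's formula writes the error as a sum of iterated stochastic integrals against the Dirichlet kernel. *Second*, the variance of these integrals is bounded by fourth moments of the inner integrals. *Third*, those moments are estimated by the Burkholder–Davis–Gundy inequality and a bound on the kernel.

Espinosa González and Treviño-Aguilar [4] follow the same scheme in $L^p$. Under higher moment conditions they obtain rates and almost sure convergence, and they also treat jumps. Chen [2] gives error bounds for locally bounded coefficients, and describes the averaging informally as a law of large numbers. Ogawa and Uemura [9] convolve the coefficients of $dp$ with those of $dW$, allowing anticipating integrands, again by a product formula and the Dirichlet kernel. An earlier relative of the zero frequency case is the characterization of quadratic variation through the periodogram by Dzhaparidze and Spreij [3].

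The proof given here needs none of the three stages. We measure the error in $L^1$, where the Itô isometry bounds it at once, uniformly in the number of frequencies. It is therefore enough to treat elementary integrands. Their random coefficients factor out of the error, which leaves deterministic integrands, and by the same bound these may be taken to be exponentials. An exponential merely shifts the Fourier coefficients of $dW$, and the law of large numbers applies.

The ingredients are classical. The independence of the Fourier coefficients of $dW$ underlies Wiener's series for Brownian motion [10]. Extending convergence from a dense set is the easy half of the Banach–Steinhaus theorem [1], and piecewise constant approximation of the volatility is standard in the study of realized variance [5]. We claim no novelty for the case of deterministic volatility; as we recall it, [7] already uses Gaussian moment computations for the coefficients of $dp$. The contribution of this paper is the reduction of the whole theorem to the case of Brownian motion, which we have not seen elsewhere.

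Section 2 states the theorem and the one lemma it needs. Section 3 draws the consequence for discrete observations, and Section 4 sums up. All proofs are given in Section 5.

**2. Fourier coefficients of the instantaneous co-volatility.** Let $W$ be a $d$-dimensional Brownian motion with respect to a filtration $(\mathcal G_t)$ satisfying the usual conditions. The filtration may be larger than that of $W$. On the time window $[0,2\pi]$ consider

$$dp^j(t)=\sigma^j(t)\cdot dW(t)+b^j(t)\,dt,\qquad j=1,\dots,n,$$

where $\sigma^j$ takes values in $\mathbf R^d$ and $b^j$ in $\mathbf R$. Both are adapted and, as usual, are taken progressively measurable. The volatility matrix is $\Sigma^{ij}=\sigma^i\cdot\sigma^j$. Integrals without limits are over $[0,2\pi]$.

The hypothesis of [8] is that, for every $j$,

$$E\int |b^j|^2\,dt<\infty,\qquad E\int|\sigma^j|^4\,dt<\infty. \tag{H}$$

We need only the following condition, which (H) implies by the Cauchy–Schwarz inequality:

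$$E\Big(\int |b^j|\,dt\Big)^2<\infty,\qquad E\int|\sigma^j|^2\,dt<\infty. \tag{H$'$}$$

For $k\in\mathbf Z$ put

$$\mathcal F(\phi)(k):=\frac1{2\pi}\int e^{-\mathrm ikt}\phi(t)\,dt,\qquad \mathcal F(dp^j)(k):=\frac1{2\pi}\int e^{-\mathrm ikt}\,dp^j(t).$$

The *Bohr convolution* of two sequences is

$$(\Phi*_B\Psi)(k):=\lim_{N\to\infty}\frac1{2N+1}\sum_{|s|\le N}\Phi(s)\Psi(k-s).$$

THEOREM 2.1. *Under* (H′), *and in particular under* (H), *we have for all $i,j$*

$$\frac1{2\pi}\mathcal F(\Sigma^{ij})=\mathcal F(dp^i)*_B\mathcal F(dp^j). \tag{1}$$

*At each $k\in\mathbf Z$ the limit on the right exists in $L^1$, hence in probability.*

The proof treats the error in (1) as a function of the integrands. Let $\mathcal H$ be the space of progressively measurable $\mathbf C^d$-valued processes $u$ with $\|u\|^2:=E\int|u|^2dt<\infty$. Write $u\cdot v=\sum_a u_av_a$, without complex conjugation. Fix $k\in\mathbf Z$, and for $u,v\in\mathcal H$ define

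$$\widehat u(s):=\int e^{-\mathrm ist}u(t)\cdot dW(t),$$

$$R_N(u,v):=\frac1{2N+1}\sum_{|s|\le N}\widehat u(s)\,\widehat v(k-s)-\int e^{-\mathrm ikt}\,u\cdot v\,dt .$$

Call a set $S\subset\mathcal H$ *good* if $E|R_N(u,v)|\to0$ for all $u,v\in S$. Apart from the drift, Theorem 2.1 says that $\mathcal H$ is good.

LEMMA 2.2. *The closed linear span of a good set is good.*

By stopping, the moment conditions can be dropped altogether.

COROLLARY 2.3. *Formula* (1) *holds with convergence in probability whenever*

$$\int\big(|b^j|+|\sigma^j|^2\big)\,dt<\infty\quad\text{almost surely},\qquad j=1,\dots,n. \tag{H$''$}$$

**3. Consistency under asynchronous observations.** This section is an application and plays no part in the proof of Theorem 2.1. Let asset $j$ be observed at deterministic times $0=t^j_0<\dots<t^j_{n_j}=2\pi$, and let $\rho$ be the largest step in any of these grids. The estimator of $\mathcal F(\Sigma^{ij})(k)$ in [8] is

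$$\alpha_k^{ij}:=\frac{2\pi}{2N+1}\sum_{|s|\le N}c^i_s\,c^j_{k-s},\qquad c^j_s:=\frac1{2\pi}\sum_{h=0}^{n_j-1}e^{-\mathrm ist^j_h}\big(p^j(t^j_{h+1})-p^j(t^j_h)\big).$$

The next statement is Theorem 3.3 of [8], without the assumptions made there that $\Sigma$ is bounded and continuous.

THEOREM 3.1. *Let $N\to\infty$ and $N\rho\to0$. For each $k$, $\alpha^{ij}_k\to\mathcal F(\Sigma^{ij})(k)$ in $L^1$ under* (H′), *and in probability under* (H″).

REMARK 3.2. For fixed $M$, it follows that $\sum_{|k|<M}(1-|k|/M)\,\alpha^{ij}_k e^{\mathrm ikt}$ converges in probability, uniformly in $t$, to the $M$th Fejér mean of $\Sigma^{ij}$. If $\Sigma^{ij}$ is continuous, Fejér's theorem shows that these means tend to $\Sigma^{ij}$ as $M\to\infty$, uniformly on compact subsets of $(0,2\pi)$. Since they are periodic, the convergence is uniform on $[0,2\pi]$ exactly when $\Sigma^{ij}(0)=\Sigma^{ij}(2\pi)$. We make no claim about the choice $M=N$ in Theorem 3.4 of [8]; the later works [2, 4] take $M$ much smaller than $N$.

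**4. Conclusions.** The Bohr convolution formula for Itô processes follows from the same formula for Brownian motion, by bilinearity and continuity. No use is made of Itô's formula, iterated integrals, the Dirichlet kernel or martingale inequalities, and the only fourth moments that occur are those of Gaussian variables. This is why the formula holds under the conditions (H″) that are needed to define the model. The argument gives no rate of convergence for a general volatility, and Theorem 2.1 of [8] asserts none. For rates under stronger hypotheses see [2, 4] and Lemma 3.2 of [8].

**5. Proofs.** Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\mathbf R^d$. An *elementary process* is a product $\xi f$, where $f=1_{(t_0,t_1]}\,\varepsilon_a$ and $\xi$ is a bounded $\mathcal G_{t_0}$-measurable random variable. We use the following facts from the construction of the Itô integral ([6], Section 3.2).

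- Elementary processes span a dense subspace of $\mathcal H$.
- The isometry $E\big[\int u\cdot dW\int v\cdot dW\big]=E\int u\cdot v\,dt$ holds on $\mathcal H$.
- A bounded $\mathcal G_{t_0}$-measurable factor can be taken out of an integral over $(t_0,t_1]$.
- Integrals of real deterministic functions are jointly Gaussian and centered.

Since $|e^{-\mathrm ist}|=1$, the isometry gives

$$E|\widehat u(s)|^2=\|u\|^2\qquad\text{for every } s\in\mathbf Z. \tag{2}$$

PROOF OF LEMMA 2.2. Apply the Cauchy–Schwarz inequality to each term of $R_N$. By (2),

$$E|R_N(u,v)|\le2\|u\|\,\|v\|\qquad\text{for every }N.$$

As $R_N$ is bilinear, the linear span of a good set is good. For $u',v'$ in this span and $u,v$ in its closure, we then have

$$\limsup_{N\to\infty}E|R_N(u,v)|\le2\|u-u'\|\,\|v\|+2\|u'\|\,\|v-v'\|.$$

Let $u'\to u$ and $v'\to v$. □

PROOF OF THEOREM 2.1. *Step 1: deterministic integrands.* Put $G_r:=\int e^{-\mathrm irt}\,dW(t)\in\mathbf C^d$, so that $G_{-r}=\overline{G_r}$. The Gaussian vectors $G_0,G_1,G_2,\dots$ are independent, because the functions $1,\cos t,\sin t,\cos2t,\dots$ are orthogonal. Their second moments are all equal, so their fourth moments are bounded by a constant $C$.

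Take $u=e^{\mathrm imt}\varepsilon_a$ and $v=e^{\mathrm ilt}\varepsilon_{a'}$ with $m,l\in\mathbf Z$. Then

$$Z_s:=\widehat u(s)\,\widehat v(k-s)=G^a_{s-m}\,G^{a'}_{k-s-l}.$$

We have $E|Z_s|^2\le C$, and $EZ_s=\int e^{-\mathrm ikt}u\cdot v\,dt$ by the isometry. The variables $Z_s$ and $Z_{s'}$ are independent unless one of $|s'-m|$, $|k-s'-l|$ equals one of $|s-m|$, $|k-s-l|$. For each $s$ this happens for at most eight values of $s'$. Hence

$$E|R_N(u,v)|^2=E\Big|\frac1{2N+1}\sum_{|s|\le N}(Z_s-EZ_s)\Big|^2\le\frac{8C}{2N+1}.$$

So the functions $e^{\mathrm imt}\varepsilon_a$ form a good set. Trigonometric polynomials are dense in $L^2$, so by Lemma 2.2 the set of all deterministic elements of $\mathcal H$ is good.

*Step 2: random integrands.* Let $\xi f$ and $\eta g$ be elementary processes. Taking $\xi$ and $\eta$ out of the integrals gives, almost surely,

$$R_N(\xi f,\eta g)=\xi\eta\,R_N(f,g).$$

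The factor $\xi\eta$ need not be independent of $R_N(f,g)$, but it is bounded, so the product tends to $0$ in $L^1$ by Step 1. Thus the elementary processes form a good set. By Lemma 2.2, $\mathcal H$ is good.

*Step 3: the drift.* We have $2\pi\mathcal F(dp^j)(s)=\widehat{\sigma^j}(s)+\beta^j(s)$, where $\beta^j(s):=\int e^{-\mathrm ist}b^j\,dt$. Since $|\beta^j(s)|\le\int|b^j|\,dt$, the Riemann–Lebesgue lemma and dominated convergence give $E|\beta^j(s)|^2\to0$ as $|s|\to\infty$. By (2) and the Cauchy–Schwarz inequality,

$$4\pi^2\,\mathcal F(dp^i)(s)\,\mathcal F(dp^j)(k-s)-\widehat{\sigma^i}(s)\,\widehat{\sigma^j}(k-s)$$

tends to $0$ in $L^1$ as $|s|\to\infty$. So does its average over $|s|\le N$ as $N\to\infty$. By Step 2, $R_N(\sigma^i,\sigma^j)\to0$ in $L^1$, and therefore

$$\frac{4\pi^2}{2N+1}\sum_{|s|\le N}\mathcal F(dp^i)(s)\,\mathcal F(dp^j)(k-s)\longrightarrow\int e^{-\mathrm ikt}\,\Sigma^{ij}\,dt=2\pi\,\mathcal F(\Sigma^{ij})(k)$$

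in $L^1$. This is (1). □

PROOF OF COROLLARY 2.3. Let $\tau_m$ be the first time $t$ at which $\sum_j\int_0^t(|b^j|+|\sigma^j|^2)$ reaches $m$, with $\tau_m=2\pi$ if there is no such time. The process $p$ stopped at $\tau_m$ satisfies (H′), so Theorem 2.1 applies to it. On the event $\{\tau_m=2\pi\}$, stopping changes neither $\mathcal F(dp^j)$ nor $\mathcal F(\Sigma^{ij})$. By (H″), the probability of this event tends to $1$ as $m\to\infty$. □

PROOF OF THEOREM 3.1. Assume (H′). By the isometry there is a constant $K$ such that

$$\Big\|\frac1{2\pi}\int\phi\,dp^j\Big\|_{L^2}\le K\sup|\phi|$$

for every $j$ and every bounded measurable deterministic $\phi$. The coefficient $c^j_s$ is such an integral, with $\phi(t)=e^{-\mathrm ist^j_h}$ on $(t^j_h,t^j_{h+1}]$, and this function differs from $e^{-\mathrm ist}$ by at most $|s|\rho$. So $c^j_s$ and $\mathcal F(dp^j)(s)$ have $L^2$ norms at most $K$, and their difference has $L^2$ norm at most $K|s|\rho$. For $|s|\le N$ the Cauchy–Schwarz inequality gives

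$$E\big|c^i_s\,c^j_{k-s}-\mathcal F(dp^i)(s)\,\mathcal F(dp^j)(k-s)\big|\le K^2(2N+|k|)\rho\longrightarrow0 .$$

Average over $s$ and apply Theorem 2.1. Under (H″), stop the process as in the proof of Corollary 2.3. □
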